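\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cl}{\mathrm{cl}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\title{The correspondence principle for Dirac particles scattered by a solenoid: a uniform error bound and an $\hbar^{2/3}$ law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the exact cross section of a Dirac particle scattered by a uniform solenoid of radius $R$ with the classical one. When integrated against a smooth weight that suppresses the forward direction, the two differ by at most a constant times
\[
\frac{\hbar}{p}\left(1+\frac{1}{|1-r_L/R|+(\hbar/pR)^{1/3}}\right),
\]
where $p$ is the momentum and $r_L$ the Larmor radius. The bound holds for every radius, flux and momentum, including resonant values. For $r_L<R$ the order $\hbar$ is optimal. For $r_L=R$ the error has exact order $\hbar^{2/3}$, and we give its coefficient as an Airy integral, periodic in the flux. Without angular smoothing the classical limit holds if and only if $r_L\le R$. We also prove the classical limit, with no exceptional values of $\hbar$, for piecewise smooth radial fields whose periodic orbits, apart from Larmor circles in a uniform core, have measure zero.
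\end{abstract}

\section{Introduction}

A long solenoid is a simple setting in which the classical and quantum descriptions of a charged particle can be compared. For zero radius the scattering is the Aharonov--Bohm (AB) effect~\cite{AB}, which has no classical counterpart. For finite radius the Lorentz force gives an asymmetric classical differential cross section (DCS). Murgu\'{\i}a, Moreno and Torres~\cite{MMT} found that perturbation theory for the Dirac equation does not reproduce this DCS as $\hbar\to0$. They concluded that only a non-perturbative treatment might do so.

The partial waves are known in closed form, for Dirac particles~\cite{SA} and for non-relativistic ones~\cite{NH}. The non-relativistic cross sections have been compared numerically with the classical result~\cite{NH,RPM}. A stationary phase derivation of the non-relativistic classical limit was announced in~\cite{MMT2}. The closest work is that of Sitenko~\cite{Sit}, whose quasiclassical calculation separates a forward diffraction peak from a penetration term. The latter agrees with the classical DCS in a strong field and contains an additional oscillation in a weak field. This calculation does not come with an error bound.

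The difficulty is that a strong field traps classical orbits. There are then resonances of exponentially small width near the Landau levels~\cite{EK}, and the number of states in each level is of order $1/\hbar$. This is comparable to the number of partial waves that build up the whole classical cross section, and the WKB phase shift fails in any channel that resonates. The rigorous theory for smooth potentials avoids this by assuming that there is no trapping~\cite{RT}, by averaging over the energy~\cite{Mi1}, or by a hypothesis on the resonances~\cite{Mi2}.

Here we need none of these. We show that the ratio of two consecutive $S$-matrix elements is given exactly by the classical deflection formula, with one complex number replaced by a quantum counterpart. This leads to an inequality between the two cross sections that holds for all values of the parameters. It also reveals an anomalously slow convergence when the Larmor radius equals the solenoid radius. The derivation uses the guiding centre operator of Johnson and Lippmann~\cite{JL}. Relating adjacent phase shifts through a force matrix element is an idea familiar from Gaspari and Gyorffy~\cite{GG}.

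Section~\ref{sec:cl} recalls the classical result. Section~\ref{sec:qm} derives the exact deflection formula and estimates it in every channel. Section~\ref{sec:vs} contains the comparison: the uniform bound (theorem~\ref{th:main}), its optimality (theorems~\ref{th:res} and~\ref{th:crit}), the unsmoothed limit (theorem~\ref{th:L1}) and non-uniform fields (theorem~\ref{th:gen}). Section~\ref{sec:con} concludes, and an appendix proves an estimate for Hankel functions. The field is external throughout, and radiation is neglected.

\section{Classical cross section}\label{sec:cl}

\subsection{The scattering angle}

A particle of charge $e$ and momentum $p$ moves perpendicularly to a solenoid of radius $R$ and flux $\Phi$. We orient the plane so that $e\Phi>0$, and measure the scattering angle $\theta$ clockwise, in the sense of the deflection. Put
\[
k=\frac p\hbar,\qquad s=kR,\qquad \alpha=\frac{e\Phi}{2\pi\hbar c},\qquad
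\rho=\frac{r_L}{R}=\frac{s}{2\alpha},\qquad \nu=\frac{s^2}{4\alpha}.
\]
The Landau levels are the integer values of $\nu$. The classical limit is $s\to\infty$ at fixed $\rho$.

Let $b=\cos\gamma$, with $0<\gamma<\pi$, be the impact parameter in units of $R$, and let $\lambda=e^{i\gamma}$. The scattering angle of~\cite{MMT} is $\theta(b)=2\arg(\rho+\lambda)$, that is,
\begin{equation}\label{eq:zeta}
\zeta(b):=e^{i\theta(b)}=\frac{\rho+\lambda}{\rho+\bar\lambda}.
\end{equation}
For $|b|\ge1$ we set $\zeta=1$. Since $d\theta/d\gamma=2(1+\rho b)/|\rho+\lambda|^2$, the function $\theta(b)$ is monotone on $(-1,1)$ if $\rho\le1$. If $\rho>1$ it has two inverse branches $b_\pm(\theta)$, which meet at $b=-1/\rho$ and $\theta=\theta_{\max}<\pi$. In all cases the total variation of $\zeta$ on the real line is at most $2\pi$.

\subsection{The weighted cross section}

For non-integer $\alpha$ the quantum DCS is not integrable at $\theta=0$. We therefore compare
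\[
\sigma[G]=\int_0^{2\pi}(1-\cos\theta)\,G(\theta)\,\frac{d\sigma}{d\theta}\,d\theta
\]
with its classical analogue $\sigma_\cl[G]$. This covers any detector response that vanishes near the forward direction, and $\sigma[1]$ is the transport cross section. Classically,
\begin{equation}\label{eq:clmom}
\sigma_\cl[e^{in\theta}]=\frac R2\int|\zeta(b)-1|^2\,\zeta(b)^n\,db .
\end{equation}

\section{Quantum mechanical results}\label{sec:qm}

\subsection{Partial waves}

Let $x=kr$, and let $a(x)$ be the flux within radius $r$ in units of $2\pi\hbar c/e$. For either polarization, the Dirac equation with total angular momentum $m+\frac12$ reduces to~\cite{SA}
\begin{equation}\label{eq:rad}
f'=\frac{m-a}{x}f-g,\qquad g'=f-\frac{m+1-a}{x}g .
\end{equation}
We write this as $\mathbf v'=D_m\mathbf v$ for the column $\mathbf v=(f,g)$. The ratio $t=g/f$, regarded as a point of the real projective line, satisfies
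\begin{equation}\label{eq:ric}
t'=1-\frac{2m+1-2a}{x}\,t+t^2 .
\end{equation}
Matrices act on $t$ by M\"obius transformations. Let $\mathbf v_m=(f_m,g_m)$ be a real solution that is regular at the origin. There $t\sim x/(2m+2)$ if $m\ge0$, and $t\sim2m/x$ if $m<0$.

At infinity $f_m$ is asymptotic to a multiple of $x^{-1/2}\cos(x-m\pi/2-\pi/4+\delta_m)$. With $S_m=e^{2i\delta_m}$, the DCS for $\theta\ne0$ is $(2\pi k)^{-1}|\sum_mS_me^{-im\theta}|^2$, where the sum is a distribution. Put $d_m=S_{m+1}-S_m$. Multiplying the sum by $e^{i\theta}-1$ gives
\begin{equation}\label{eq:qmom}
(1-\cos\theta)\frac{d\sigma}{d\theta}=\frac1{4\pi k}\Big|\sum_md_me^{-im\theta}\Big|^2,
\qquad
\sigma[e^{in\theta}]=\frac1{2k}\sum_md_{m+n}\bar d_m .
\end{equation}

Until section~\ref{sec:thick} the field is uniform, so $a=x^2/4\nu$ for $x\le s$ and $a=\alpha$ for $x\ge s$. Let $H_\mu$ be the Hankel function of the second kind, and put
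\[
\mu=m-\alpha,\qquad \mathbf H_m=\big(H_\mu(s),H_{\mu+1}(s)\big),\qquad
F_m=\det\big(\mathbf H_m,\mathbf v_m(s)\big).
\]
Expanding $\mathbf v_m(s)$ in $\mathbf H_m$ and its conjugate gives
\begin{equation}\label{eq:S}
S_m=-e^{i\pi\alpha}F_m/\bar F_m .
\end{equation}
We shall use
\[
b_m=\frac{m+1-\alpha}{s},\qquad t_m=\frac{g_m(s)}{f_m(s)},\qquad
w_m=\frac{H_{\mu+1}(s)}{H_\mu(s)},\qquad P_m(y)=y^2-2b_my+1 .
\]
The Wronskian gives $\Im w_m=2/(\pi s|H_\mu(s)|^2)>0$. A subscript $m$ on $\gamma$, $\lambda$ or $\zeta$ means evaluation at $b_m$.

\subsection{An exact deflection formula}

Define
\[
T_m(x)=\begin{pmatrix}0&1\\-1&2(m+1-a)/x\end{pmatrix},\qquad
M_m(x)=T_m(x)+\frac{x}{2\nu}\,\mathbf 1 .
\]
For any flux function $a$ and any solution $\mathbf v$ of~\eqref{eq:rad}, differentiation gives
\begin{equation}\label{eq:ladder}
(M_m\mathbf v)'=D_{m+1}M_m\mathbf v+\frac2x\Big(\frac{x}{2\nu}-a'\Big)\begin{pmatrix}0\\ g\end{pmatrix}.
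\end{equation}
Inside the uniform solenoid the last term vanishes, so $M_m\mathbf v_m$ solves the equation of channel $m+1$. Its first component $g_m+xf_m/2\nu$ is bounded at the origin. It is not identically zero, by the behavior of $t$ there. Hence $M_m\mathbf v_m$ is a non-zero multiple of $\mathbf v_{m+1}$, even when
\begin{equation}\label{eq:det}
\det M_m=(m+1+\nu)/\nu
\end{equation}
vanishes.

At $x=s$ we have $M_m=T_m+1/\rho$, while the Bessel recurrence reads $\mathbf H_{m+1}=T_m\mathbf H_m$. Thus the interior and exterior recurrences differ only by a multiple of the identity. Since $\det T_m=1$, the number $F_{m+1}$ is a real multiple of $\rho F_m+\det(T_m\mathbf H_m,\mathbf v_m)$. Equation~\eqref{eq:S} now yields
\begin{equation}\label{eq:z}
z_m:=\frac{S_{m+1}}{S_m}=\frac{\rho+q_m}{\rho+\bar q_m},\qquad
q_m=w_m+\frac{P_m(w_m)}{t_m-w_m}.
\end{equation}
This is the classical formula~\eqref{eq:zeta} with $q_m$ in place of $\lambda$. We shall estimate
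\[
\eta_m=|z_m-\zeta_m|\qquad\text{together with}\qquad \kappa_m=|\zeta_m-1| .
\]
Up to the end of section~\ref{sec:uniform}, and in the appendix, all constants $C$ are absolute.

\subsection{Channels that enter the solenoid}

For $|b_m|<1$ we have $P_m(y)=(y-\lambda_m)(y-\bar\lambda_m)$, and therefore
\begin{equation}\label{eq:qlam}
q_m-\lambda_m=(w_m-\lambda_m)\,\frac{t_m-\bar\lambda_m}{t_m-w_m}.
\end{equation}
Let $u_m=\max(\sin\gamma_m,s^{-1/3})$, and let $\dist$ be the hyperbolic distance in the upper half plane. The following is proved in the appendix.

\begin{lemma}\label{lem:H}
If $s\ge1$ and $|b_m|<1$, then $\dist(w_m,\,b_m+iu_m)\le C/(su_m^3)$. In particular $\Im w_m\ge u_m/C$ and $|w_m-\lambda_m|\le C/(su_m^2)$.
\end{lemma}

Because $t_m$ is real, the fraction in~\eqref{eq:qlam} has modulus at most $1+|w_m-\lambda_m|/\Im w_m\le C$. So, with no further information on the interior solution,
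\begin{equation}\label{eq:qbound}
|q_m-\lambda_m|\le \frac{C}{su_m^2}.
\end{equation}
Put $\Delta=|1-\rho|$. We have $|\rho+\lambda_m|\ge\max(\Delta,\sin\gamma_m)$, and
\begin{equation}\label{eq:ke}
\kappa_m=\frac{2\sin\gamma_m}{|\rho+\lambda_m|},\qquad
\eta_m\le\min\Big(2,\frac{4|q_m-\lambda_m|}{|\rho+\lambda_m|}\Big).
\end{equation}
Treating $u_m=\sin\gamma_m$ and $u_m=s^{-1/3}$ separately, we find
\[
\kappa_m\le\frac{4u_m}{u_m+\Delta},\qquad \eta_m\le\frac{C}{su_m^2(u_m+\Delta)} .
\]
Since $su_m^3\ge1$, it follows that
\begin{equation}\label{eq:star}
(\kappa_m+\eta_m)\eta_m\le\frac{C}{s\,u_m(u_m+\Delta)^2}.
\end{equation}
The right side is monotone in $|b_m|$ and at most $C$. Comparing the sum with an integral,
\begin{equation}\label{eq:in}
\sum_{|b_m|<1}(\kappa_m+\eta_m)\eta_m
\le C+C\int_0^{\pi/2}\frac{d\gamma}{(\gamma+s^{-1/3}+\Delta)^2}\le CE,
\end{equation}
where
\[
E=1+\frac1{\Delta+s^{-1/3}} .
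\]
For $s<1$ the sum has at most two terms, so it is again at most $CE$.

\subsection{Channels that miss the solenoid}

These channels contain the narrow Landau resonances. The next lemma shows that all of them together scatter no more than a bounded number of channels can.

\begin{lemma}\label{lem:out}
For all $s,\alpha>0$ we have $\sum_{|b_m|\ge1}|d_m|\le10\pi+8$.
\end{lemma}

\begin{proof}
For $|b_m|>1$ let $y_m^-<y_m^+$ be the roots of $P_m$, and let $I_m=[y_m^-,y_m^+]$. The vectors $(1,y_m^\pm)$ are eigenvectors of $T_m$ with eigenvalues $y_m^\pm$, so $T_mI_m=I_m$.

Write~\eqref{eq:S} as $S_m=\Psi_m(t_m)$, where $\Psi_m$ is a homeomorphism from the projective line onto the unit circle. We have $\Psi_{m+1}\circ T_m=\Psi_m$, so all the $\Psi_m$ have the same orientation. The intervals $I_m$ grow with $|b_m|$. Hence the arcs
\[
\mathcal A_m=\Psi_m(I_m)=\Psi_{m+1}(I_m)
\]
are nested in each of the ranges $b_m>1$ and $b_m<-1$.

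\emph{Case $m+1+\nu>0$.} We have $S_{m+1}=\Psi_m\big((\rho+T_m^{-1})t_m\big)$. By~\eqref{eq:det}, the matrix $\rho+T_m^{-1}$ has positive determinant $\rho^2+2\rho b_m+1$. It fixes both ends of $I_m$. It therefore moves each point towards the attracting end without crossing either end.

Its eigenvalues are $\rho+y_m^\mp$, so the sign of $\rho+b_m$ decides which end attracts. This sign is positive for $b_m>1$. For $b_m<-1$ it is the sign of $\rho-1$, because $b_m>-(\rho+1/\rho)/2$.

Thus, within each range, $S_m$ moves in one fixed sense while $S_m\in\mathcal A_m$ and in the opposite sense otherwise. Moreover $S_{m+1}\in\mathcal A_m$ if and only if $S_m\in\mathcal A_m$. By nesting, the sense changes at most once. Any finite run of steps in one sense stays within a proper arc, so its length is at most $2\pi$. The two ranges contribute at most $8\pi$.

\emph{Case $m+\frac32+\nu\le0$.} In channels $m$ and $m+1$ the coefficient of $t$ in~\eqref{eq:ric} is at least $2(\nu+x^2/4\nu)/x\ge2$ on $(0,s]$. So $t$, which starts from $-\infty$, stays in $(-\infty,-1]$, and neither component of $\mathbf v_m$ or $\mathbf v_{m+1}$ vanishes. With the normalization $\mathbf v_{m+1}=M_m\mathbf v_m$, the product $g_mf_{m+1}$ is positive near the origin, and hence on $(0,s]$. By~\eqref{eq:rad},
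\[
\frac{d}{dx}\Big[x^2\Big(g_m^2-2\frac{m+1-a}{x}f_mg_m+f_m^2\Big)\Big]=2x\,g_m(g_m+a'f_m)=2x\,g_mf_{m+1}.
\]
Therefore $P_m(t_m)>0$. As $t_m\le-1$, this means $t_m<y_m^-$.

Now $M_m$ reverses orientation and fixes the ends of $I_m$, so $t_{m+1}=M_mt_m\in I_m$. Applying the previous conclusion also to $m+1$, we obtain
\begin{equation}\label{eq:squeeze}
y_m^-\le t_{m+1}\le y_{m+1}^-\qquad\text{if } m+\tfrac52+\nu\le0 .
\end{equation}
So $S_{m+1}$ lies on the arc between the corresponding ends of $\mathcal A_m$ and $\mathcal A_{m+1}$. These arcs follow one another without overlap. The terms with $m+\frac52+\nu\le0$ thus contribute at most $2\pi$.

There remain at most two terms with $-\frac52<m+\nu\le-1$, and at most two with $|b_m|=1$. Each is at most $2$.
\end{proof}

\section{Quantum vs classical results}\label{sec:vs}

\subsection{The uniform bound}\label{sec:uniform}

\begin{theorem}\label{th:main}
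There is an absolute constant $C$ such that, for all $R$, $p$, $\Phi$, $\hbar$ and all $G=\sum_nG_ne^{in\theta}$,
\[
\big|\sigma[G]-\sigma_\cl[G]\big|\le C\,\frac\hbar p\left(1+\frac1{|1-\rho|+s^{-1/3}}\right)\sum_n(1+n^2)|G_n| .
\]
\end{theorem}

\begin{proof}
For $|b_m|\ge1$ we have $\kappa_m=0$ and $\eta_m=|d_m|\le2$. So~\eqref{eq:in} and lemma~\ref{lem:out} give
\begin{equation}\label{eq:X}
X:=\sum_m(\kappa_m+\eta_m)\eta_m\le CE .
\end{equation}
It suffices to treat $G=e^{in\theta}$ with $n\ge0$. From
\begin{equation}\label{eq:prod}
d_{m+n}\bar d_m=z_m\cdots z_{m+n-1}\,(z_{m+n}-1)(\bar z_m-1)
\end{equation}
we get
\[
|d_{m+n}\bar d_m-\kappa_m^2\zeta_m^n|\le\kappa_m\eta_m+2|d_m|\sum_{j=0}^n|z_{m+j}-\zeta_m| .
\]
Let $\beta_{mj}=|\zeta_{m+j}-\zeta_m|$. The bound on the variation of $\zeta$ gives $\sum_m\beta_{mj}\le2\pi j$. Also
\[
|z_{m+j}-\zeta_m|\le\eta_{m+j}+\beta_{mj},\qquad |d_m|\le\min(2,\ \kappa_{m+j}+\eta_m+\beta_{mj}).
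\]
By the Cauchy--Schwarz inequality, $\sum_m|d_m||z_{m+j}-\zeta_m|\le X+8\pi j$. Hence
\[
\Big|\sum_md_{m+n}\bar d_m-\sum_m\kappa_m^2\zeta_m^n\Big|\le(2n+3)X+8\pi n(n+1).
\]
The second sum differs from $s\int|\zeta-1|^2\zeta^n\,db$ by at most the variation of the integrand, which is at most $C(n+1)$. Equations~\eqref{eq:clmom}, \eqref{eq:qmom} and~\eqref{eq:X} finish the proof.
\end{proof}

For fixed $\rho\ne1$ the error is $O(\hbar)$. For $s\ge1$ it is $O(Rs^{-2/3})$ uniformly in the flux. As $R\to0$ the classical cross section vanishes, and the AB value $\sigma[1]=2(\hbar/p)\sin^2\pi\alpha$ has the size of the bound.

In particular, the classical up-down asymmetry $\min(\rho,1)$ of~\cite{MMT} is recovered, if a forward cone is excluded and is closed after $\hbar\to0$. There is no conflict with the symmetric Born result, since the Born parameter $\alpha$ diverges in the classical limit.

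To examine optimality we use the transport cross section, for which
\begin{equation}\label{eq:tr}
2k\big(\sigma[1]-\sigma_\cl[1]\big)=\sum_{|b_m|<1}\big(|d_m|^2-\kappa_m^2\big)+\sum_{|b_m|\ge1}|d_m|^2+\mathcal R .
\end{equation}
Here $\mathcal R=\sum_m\kappa_m^2-s\int|\zeta-1|^2db$ is bounded. The terms of the first sum have modulus at most $2(\kappa_m+\eta_m)\eta_m$.

\subsection{Strong field ($r_L<R$)}

\begin{theorem}\label{th:res}
For every fixed $\rho<1$,
\[
\limsup_{\hbar\to0}\ \frac p\hbar\big(\sigma[1]-\sigma_\cl[1]\big)\ge2 .
\]
\end{theorem}

\begin{proof}
Debye's expansions~\cite[\S10.19(ii)]{DLMF}, with $H_{-\mu}=e^{-i\pi\mu}H_\mu$, give
\begin{equation}\label{eq:debye}
w_m=w^{(0)}(b_m)+s^{-1}w^{(1)}(b_m)+O(s^{-2}),
\end{equation}
locally uniformly for $b_m\ne0,\pm1$, with smooth coefficients. For $|b|<1$ we have $w^{(0)}=\lambda$. For $b<-1$ we have $w^{(0)}=b+\sqrt{b^2-1}$, and $|H_\mu(s)|$ is exponentially large.

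We have $\mathcal R\to0$, because $|\zeta-1|^2=4(1-b^2)_+/(1+2\rho b+\rho^2)$ is continuous and piecewise smooth. We next show that the first sum in~\eqref{eq:tr} tends to zero. By~\eqref{eq:star} its terms are $O(1/su_m)$, so it suffices to sum over a compact subinterval of $(-1,0)$ or $(0,1)$.

There let $\omega_m=(t_m-\bar\lambda_m)/(t_m-\lambda_m)$, which has modulus one. By~\eqref{eq:qlam} and~\eqref{eq:debye}, each term equals $s^{-1}\Re[\psi(b_m)\omega_m]+O(s^{-2})$ with $\psi$ smooth. Diagonalizing $M_m$ gives
\[
\omega_{m+1}=\frac{1+\rho\lambda_m}{1+\rho\bar\lambda_m}\,\omega_m+O(1/s).
\]
The multiplier stays away from $1$, so summation by parts gives $\sum\psi(b_m)\omega_m=O(1)$. This proves the claim.

It remains to make one term of the second sum tend to $4$. Take $m=-n$ with $n$ a large integer, and vary $\hbar$ so that $\nu$ runs over $[n,n+2]$. Inside the solenoid~\cite{SA},
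\[
f_m=x^ne^{-a/2}\,{}_1F_1(n-\nu;\,n+1;\,a),\qquad 0\le a\le\alpha=\nu/\rho^2 .
\]
For $\nu=n$ this has no positive zero. For $\nu=n+2$ it has two, at $a=\nu\pm\sqrt\nu<\alpha$. The polar angle of $(f_m,g_m)$ starts at $-\pi/2$ and increases through each zero of $f_m$. Its value at $x=s$ therefore passes from below $\pi/2$ to above $3\pi/2$ as $\nu$ varies. Hence $t_m=\Re w_m$ for some $\nu\in(n,n+2)$.

At this value $q_m=w_m+iP_m(w_m)/\Im w_m$, and $b_m\to-(\rho+1/\rho)/2<-1$ as $n\to\infty$. By~\eqref{eq:debye}, $P_m(w_m)=w_m(w_m-w_{m+1})$ has exact order $1/s$, whereas $\Im w_m$ is exponentially small. So $|q_m|\to\infty$, while $\Re q_m=2b_m-\Re w_m$ stays bounded. Thus $z_m\to-1$ and $|d_m|^2\to4$.
\end{proof}

\subsection{Critical field ($r_L=R$)}

For $\rho=1$ we have $\theta=\gamma$ and $\sigma_\cl[1]=2R$. A classical particle grazing the edge $b=-1$ follows the boundary and is scattered backwards. The corresponding waves are partly reflected at the edge, and about $s^{1/3}$ channels are affected. Define
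\begin{gather*}
W(\tau)=\frac{\mathrm{Ai}'(-\tau)+i\,\mathrm{Bi}'(-\tau)}{\mathrm{Ai}(-\tau)+i\,\mathrm{Bi}(-\tau)},\qquad
\chi(\tau,\vartheta)=\cos^2\arg\frac{W\sin\vartheta+\sqrt\tau\cos\vartheta}{\sqrt\tau\sin\vartheta-W\cos\vartheta},\\
K(\alpha)=\int_0^\infty\chi\Big(\tau,\ \frac{\tau^{3/2}}3+\frac{\pi\alpha}2\Big)\,d\tau .
\end{gather*}

\begin{theorem}\label{th:crit}
The function $K$ is continuous and strictly positive, and $K(\alpha+1)=K(\alpha)$. For $\rho=1$ and $\hbar\to0$,
\[
\sigma[1]=2R-R\Big(\frac{2\hbar}{pR}\Big)^{2/3}\big(K(\alpha)+o(1)\big).
\]
\end{theorem}

\begin{proof}
\emph{The function $K$.} The Airy equation and its asymptotic expansions give $W'=\tau+W^2$ and $W=i\sqrt\tau+1/(4\tau)+O(\tau^{-5/2})$. So the fraction in $\chi$ is $i+O(\tau^{-3/2})$, and $\chi=O(\tau^{-3})$. Hence $K$ is finite and continuous. The shift $\vartheta\to\vartheta+\pi/2$ replaces the fraction by minus its reciprocal and leaves $\chi$ unchanged, which gives the periodicity. For $\vartheta\in\pi\mathbb Z$ and large $\tau$ we have $\chi=(\Re W)^2/|W|^2>0$, so $K>0$.

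\emph{Scaling.} Here $\alpha=\nu=s/2$. Put
\[
\epsilon=(2/s)^{1/3},\qquad n=m+1+\alpha,\qquad \tau=n\epsilon,
\]
so that $b_m=-1+n/s=-1+\epsilon^2\tau/2$. The label $n$ need not be an integer. Fix a large $L$.

\emph{Exterior ratio.} Write $w_m=-1+\epsilon W_n$. By lemma~\ref{lem:H}, $W_n$ stays in a compact subset of the upper half plane for $0<\tau\le L$. The recurrence $w_{m+1}=2b_m-1/w_m$ becomes
\[
W_{n+1}=W_n+\epsilon(\tau+W_n^2)+O(\epsilon^2).
\]
Every subsequential limit on $\tau>0$ therefore solves $W'=\tau+W^2$. By lemma~\ref{lem:H}, its hyperbolic distance from $i\sqrt\tau$ tends to zero as $\tau\to\infty$. A real Riccati flow preserves hyperbolic distance, so only one solution has this property. Hence $W_n=W(\tau)+o(1)$ uniformly for $0<\tau\le L$.

\emph{Interior ratio.} Write $t_m=-1+\epsilon^{3/2}Y_n$. Then $t_{m+1}=M_mt_m$ reads
\begin{equation}\label{eq:Y}
Y_{n+1}=n\epsilon^{3/2}-n/Y_n .
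\end{equation}
Pass to a subsequence on which $\alpha$ converges modulo $1$. By~\eqref{eq:squeeze}, any subsequential limit of the $Y_n$, for $n$ negative, solves $Y_nY_{n+1}=-n$ and satisfies $Y_n\sim-\sqrt{|n|}$ as $n\to-\infty$. The ratio of two such solutions has period $2$ and tends to $1$. So the limit is unique, and equals
\[
-\sqrt2\ \frac{\Gamma(1-n/2)}{\Gamma\big((1-n)/2\big)} .
\]
The convergence extends, on the projective line, to all bounded $n$. Indeed the limiting recurrence is singular only at $n=Y=0$, and this solution does not vanish at $n=0$.

For $n\ge1$ let $N_n=\sqrt2\,\Gamma\big((n+1)/2\big)/\Gamma(n/2)$. Then $N_nN_{n+1}=n$ and $N_n=\sqrt n+O(n^{-1/2})$. Write $Y_n=N_n\tan\vartheta_n$, with $\vartheta_n$ taken modulo $\pi$. By the reflection formula, $\vartheta_n=\pi(n+1)/2+o(1)$ for bounded $n$. Equation~\eqref{eq:Y} becomes $\tan\vartheta_{n+1}=\tan(\vartheta_n+\pi/2)+\epsilon^{3/2}N_n$. Therefore
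\begin{align*}
\vartheta_{n+1}&=\vartheta_n+\pi/2+\epsilon^{3/2}N_n\sin^2\vartheta_n+O(\epsilon^3n),\\
\vartheta_{n+2}&=\vartheta_n+\pi+\epsilon^{3/2}\sqrt n+O(\epsilon^{3/2}n^{-1/2}+\epsilon^3n).
\end{align*}
The errors add up to $O(\epsilon)$ over $n\le L/\epsilon$. Hence
\[
\vartheta_n=\frac{\tau^{3/2}}{3}+\frac{\pi\alpha}2+\frac{\pi m}2+o(1)\pmod\pi .
\]

\emph{Summation.} Inserting both ratios in~\eqref{eq:z} gives
\[
\frac{1+q_m}{\epsilon\sqrt\tau}=\frac{W\sin\vartheta_n+\sqrt\tau\cos\vartheta_n}{\sqrt\tau\sin\vartheta_n-W\cos\vartheta_n}+o(1),
\]
locally uniformly for $\tau>0$. The fraction is finite and non-zero there. Now $|d_m|^2=4-4\cos^2\arg(1+q_m)$ and $\kappa_m^2=4+o(1)$. So the channels with $0<\tau\le L$ contribute
\[
-\frac4\epsilon\left(\int_0^L\chi\Big(\tau,\frac{\tau^{3/2}}3+\frac{\pi\alpha}2\Big)d\tau+o(1)\right)
\]
to~\eqref{eq:tr}. By~\eqref{eq:star}, those with $\tau>L$ and $b_m<0$ contribute $O(\epsilon^{-1}L^{-1/2})$. For $0\le b_m<1$ we have $|1+\lambda_m|\ge1$, so \eqref{eq:qbound} and~\eqref{eq:ke} bound their contribution by $C\sum1/(su_m)=O(1)$. The rest of~\eqref{eq:tr} is $O(1)$ by lemma~\ref{lem:out}. Letting $L\to\infty$ and using $2/(k\epsilon)=R\epsilon^2$ proves the theorem.
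\end{proof}

The exponent $2/3$ is familiar from the total cross section of a hard cylinder~\cite{RW}, where it comes from nearly forward diffraction. Here it survives the weight $1-\cos\theta$, because the grazing rays are the backscattered ones.

\subsection{The limit without angular smoothing}

The next result gives a rigorous form to the distinction between strong and weak fields found quasiclassically in~\cite{Sit}. It includes the critical field and measures the discrepancy in the weak field.

\begin{theorem}\label{th:L1}
For fixed $\rho$, the limit
\[
\lim_{\hbar\to0}\int_0^{2\pi}(1-\cos\theta)\left|\frac{d\sigma}{d\theta}-\frac{d\sigma_\cl}{d\theta}\right|d\theta
\]
is zero if $\rho\le1$. If $\rho>1$ it equals
$\frac{4R}\pi\int_0^{\theta_{\max}}(1-\cos\theta)\,|b_+'(\theta)\,b_-'(\theta)|^{1/2}\,d\theta$.
\end{theorem}

\begin{proof}
Let $\Theta(b)=\int_0^b\theta$. On compact subsets of $(-1,1)$ we have $\eta_m=O(1/s)$, so $S_me^{-is\Theta(b_m)}$ is a uniformly Lipschitz function of $b_m$. Along a subsequence it converges locally uniformly to a continuous function $U$ of modulus one. Put $V=U(\zeta-1)$ on $(-1,1)$ and $V=0$ elsewhere. Since $\sum\eta_m^2=o(s)$ by~\eqref{eq:X},
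\[
s^{-1}\sum_m\big|d_m-V(b_m)e^{is\Theta(b_m)}\big|^2\to0 .
\]
By~\eqref{eq:qmom}, the weighted DCS thus equals $\frac R2|Z|^2+o(1)$ in $L^1$, where
\[
Z(\theta)=(2\pi s)^{-1/2}\sum_mV(b_m)\,e^{is(\Theta(b_m)-b_m\theta)} .
\]
Up to $o(1)$ in $L^2(0,2\pi)$,
\[
Z(\theta)=\sum_{b:\ \theta(b)=\theta}V(b)\,|\theta'(b)|^{-1/2}\,e^{is(\Theta(b)-b\theta)+i\frac\pi4\operatorname{sgn}\theta'(b)} .
\]
For smooth amplitudes supported in $(-1,1)\setminus\{-1/\rho\}$, this follows from Poisson summation and non-degenerate stationary phase. It extends to $V$ by approximation in $L^2$, because the left side has norm tending to $\|V\|_2$ and the right side has norm at most $\sqrt2\|V\|_2$.

Since $|V|^2=2(1-\cos\theta)$, a single branch gives the classical DCS. Two branches add the term $2R|b_+'b_-'|^{1/2}\cos(s\varphi+\varphi_0)$, where $\varphi_0(\theta)$ is continuous and $\varphi'=b_--b_+\ne0$. The absolute value of the cosine converges weakly to $2/\pi$. The resulting limit does not depend on the subsequence.
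\end{proof}

\subsection{Non-uniform solenoids}\label{sec:thick}

Now let $B(r)$ vanish for $r>R$ and be smooth up to the ends of each of finitely many intervals covering $[0,R]$. Jumps and changes of sign are allowed. We also allow a uniform \emph{core} $r<R_0$, on which $B=B_0$ with $eB_0>0$, provided that $B-B_0$ has a strict constant sign on some interval $(R_0,R_1)$. If there is no core we put $R_0=0$.

\begin{theorem}\label{th:gen}
Fix $B$ and $p$. Suppose that the periodic orbits not contained in the core have Liouville measure zero on the energy surface. Then $\sigma[G]\to\sigma_\cl[G]$ as $\hbar\to0$, for every continuous periodic $G$.
\end{theorem}

Trapped orbits may have positive measure, and no values of $\hbar$ are excluded. The hypothesis is of the type introduced by Duistermaat and Guillemin~\cite{DG}, and equidistribution of WKB phases for central potentials was studied in~\cite{DGHH}. Such arguments fail in the core, where every trapped orbit is periodic. There we use~\eqref{eq:ladder}.

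\begin{proof}
Put $h=1/k$ and $\ell=h(m+\frac12)$. The function $A(r)=h\,a(kr)$ does not depend on $\hbar$, and $\ell-A(R)$ is the impact parameter. With $\Omega=(\ell-A)/r$ and $y=\sqrt r f$, equations~\eqref{eq:ric} and~\eqref{eq:rad} become
\begin{equation}\label{eq:semi}
h\,\partial_rt=1-2\Omega t+t^2,\qquad h^2\partial_r^2y=(\Omega^2-1+h\,\partial_r\Omega)\,y .
\end{equation}

\emph{Step 1: distant channels.} Choose $L$ so that $|\Omega|\ge2$ on $(0,R]$ when $|\ell|>L$. For $\ell>L$, equation~\eqref{eq:semi} keeps $t$ in $(0,\frac12)$ there. Since $|H_\mu(s)|$ increases with $\mu\ge0$, equation~\eqref{eq:S} gives
\[
|S_m-e^{i\pi\alpha}|\le\frac{4\big(|J_\mu(s)|+|J_{\mu+1}(s)|\big)}{|H_{1/2}(s)|} .
\]
Here $\mu\ge2s-\frac12$ and $|J_\mu(s)|\le(s/2)^\mu/\Gamma(\mu+1)$. So $\sum|d_m|^2$ over these channels tends to zero. The symmetry $(m,a,f,g)\to(-m-1,-a,g,-f)$ covers $\ell<-L$.

\emph{Step 2: reduction to counting resonant channels.} Call $\ell\ne0$ regular if all solutions of $|\Omega|=1$ are simple and avoid $R_0$ and the break points of $B$. By Sard's theorem for $A(r)\pm r$, the regular values form an open set of full measure. For regular $\ell$, the set $|\Omega|\le1$ consists of finitely many wells and a half line, each preceded by a barrier.

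Restrict $\ell$ to a small compact interval $\Lambda$ of regular values, and fix a point $r_*$ inside each barrier. In a barrier, the Riccati equation in~\eqref{eq:semi} has the attracting root $t_-=\Omega-\sqrt{\Omega^2-1}$ and the repelling root $t_+=1/t_-$. They lie in different halves of the projective line cut at $\pm1$. Call a channel \emph{resonant} in the barrier if its regular solution has $t(r_*)$ in the closed half containing $t_+$. This never happens in the barrier next to the origin, where $0<t<1$ if $\ell>0$ and $t<-1$ if $\ell<0$.

We use the Liouville--Green and simple turning point approximations~\cite[chapters 6 and 11]{Olver}, uniformly on $\Lambda$. Since $\Omega$ is continuous, matching at a break point of $B$ costs only $O(h)$. In a barrier there are an exponentially growing and an exponentially decaying solution, with ratios $t_-+O(h)$ and $t_++O(h)$. A solution that decays from a turning point $r_t$ into the barrier continues on the allowed side as a multiple of
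\begin{equation}\label{eq:wkb}
(1-\Omega^2)^{-1/4}\left[\cos\Big(\frac1h\int_{r_t}^r\sqrt{1-\Omega^2}\,dr-\frac12\arcsin\Omega+\text{const}\Big)+o(1)\right].
\end{equation}
The constant depends only on the type of turning point. Expanding the regular solution at $r_*$ in the two barrier solutions, we see that~\eqref{eq:wkb} holds at the outer end of the barrier if the channel is not resonant there. It holds at the inner end if the channel is resonant.

For a channel that is nowhere resonant, \eqref{eq:wkb} on the half line gives $\delta_m=\phi(\ell)/h+\text{const}+o(1)$ modulo $\pi$, where
\[
2\phi'(\ell)=\pi-2\int_{r_t}^\infty\frac{\Omega\,dr}{r\sqrt{1-\Omega^2}} .
\]
This is the classical angle $\theta(\ell)$ modulo $2\pi$. So $z_m=e^{i\theta(\ell)}+o(1)$ unless channel $m$ or $m+1$ is resonant.

Suppose that each $\Lambda$ contains only $o(1/h)$ resonant channels. Finitely many such intervals cover $[-L,L]$ up to arbitrarily small measure, and $|d_m|\le2$. Then step~1, \eqref{eq:qmom} and~\eqref{eq:prod} give $\sigma[e^{in\theta}]\to\sigma_\cl[e^{in\theta}]$ for every $n$. As the measures are positive, the theorem follows. We count each resonant channel at its first resonant barrier, according to the well that precedes it.

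\emph{Step 3: a well not contained in the core.} Formula~\eqref{eq:wkb} holds from both ends of the well. Hence
\begin{equation}\label{eq:BS}
\mathcal I(\ell)/h=\text{const}+o(1)\pmod\pi,\qquad \mathcal I(\ell)=\int_{\rm well}\sqrt{1-\Omega^2}\,dr .
\end{equation}
The orbit turns through $-2\mathcal I'(\ell)$ in one radial period. By hypothesis, $\mathcal I'(\ell)/\pi$ is therefore irrational for almost every $\ell\in\Lambda$. For an integer $j\ne0$, splitting the sum into blocks of $N$ consecutive channels gives
\[
\limsup_{h\to0}\ h\,\Big|\sum_{m:\,\ell\in\Lambda}e^{2ij\mathcal I(\ell)/h}\Big|
\le\int_\Lambda\Big|\frac1N\sum_{n<N}e^{2ijn\mathcal I'(\ell)}\Big|\,d\ell .
\]
The right side tends to zero as $N\to\infty$, by dominated convergence. By Weyl's criterion the numbers $\mathcal I(\ell)/h$ equidistribute modulo $\pi$. So only $o(1/h)$ channels satisfy~\eqref{eq:BS}.

\emph{Step 4: a well contained in the core.} Let $r_L$ be the Larmor radius in the field $B_0$, and define $M_j$ with $\nu=r_L/2h$. The allowed set of a uniform field is an interval, so the following barrier contains $R_0$. We take its point $r_*$ in $(R_0,R_1)$.

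In channel $j$ let $\tilde{\mathbf v}_j$ be the solution with ratio $t_+$ at $r_*$, normalized by $\tilde f_j(R_0)=1$. On $[R_0,r_*]$ its ratio is $\tilde t_j=t_++O(h)$, and
\[
e^{-c_1(r-R_0)/h}\le\tilde f_j\le e^{-c_2(r-R_0)/h}
\]
with positive constants $c_1,c_2$. If channel $j$ is resonant, the backward Riccati flow contracts its ratio $t_j$ to $\tilde t_j$. So, for some $c_3>0$,
\begin{equation}\label{eq:close}
t_j(R_0)-\tilde t_j(R_0)=O(e^{-c_3/h}).
\end{equation}

Since $\operatorname{tr}D_{j+1}=-1/x$, identity~\eqref{eq:ladder} gives
\[
\frac d{dx}\Big[x\det(\tilde{\mathbf v}_{j+1},M_j\tilde{\mathbf v}_j)\Big]
=\frac{2r}{r_L}\Big(1-\frac B{B_0}\Big)\,\tilde t_j\,\tilde f_j\,\tilde f_{j+1}.
\]
Integrate from $R_0$ to $r_*$. The integrand has one strict sign, the same for all $j$. Restricting to a short fixed interval close to $R_0$ shows that the integral has modulus at least $e^{-\varepsilon/h}$, for any $\varepsilon>0$ and small $h$. The boundary term at $r_*$ is exponentially small at a fixed rate. Hence, at $R_0$, the number
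\[
\det(\tilde{\mathbf v}_{j+1},M_j\tilde{\mathbf v}_j)=(\tilde t_j+R_0/r_L)\,(M_j\tilde t_j-\tilde t_{j+1})
\]
has a sign independent of $j$ and modulus at least $e^{-o(1)/h}$.

The well exists only for $\ell>-r_L/2$. So $\det M_j=1+2\ell/r_L+O(h)$ is bounded below by a positive constant. The factor $\tilde t_j+R_0/r_L$ is within $O(h)$ of an eigenvalue of $M_j$, so it has a fixed sign and stays away from zero. Near $t_+$, each $M_j$ is thus increasing, with derivative bounded above and below.

For fixed $n\ge1$, the difference $M_{m+n-1}\cdots M_m\tilde t_m-\tilde t_{m+n}$ at $R_0$ therefore telescopes into $n$ terms of the same sign. Its modulus is at least $e^{-o(1)/h}$. The regular solutions satisfy $M_{m+n-1}\cdots M_mt_m=t_{m+n}$ exactly at $R_0$. By~\eqref{eq:close}, channels $m$ and $m+n$ cannot both be resonant in this barrier when $h$ is small. The gaps between such channels tend to infinity, so their number is $o(1/h)$.
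\end{proof}

\section{Conclusions}\label{sec:con}

The correspondence left open in~\cite{MMT} holds for the exact Dirac cross section, with one error bound that covers the AB, Born, resonant and classical regimes. The Landau resonances cannot spoil it, because the $S$-matrix has bounded total variation over all channels that miss the solenoid. They do prevent any rate better than $\hbar$ when $r_L<R$. When $r_L=R$ the transport cross section lies below its classical value by a term of exact order $\hbar^{2/3}$, so this is the best rate that is uniform in the flux.

For fixed $r_L>R$ we have proved the rate $O(\hbar)$, but we do not claim that it is optimal. For non-uniform fields we have proved convergence without a rate. Whether the hypothesis on periodic orbits in theorem~\ref{th:gen} can be removed is left open.

\appendix
\section*{Appendix. The ratio of Hankel functions}

We prove lemma~\ref{lem:H}. Let $j=\mu+\frac12$. The function $w(x)=H_{\mu+1}(x)/H_\mu(x)$ solves $w'=1-2jw/x+w^2$ and tends to $i$ at infinity. This flow acts by isometries of the upper half plane. So if a curve $\tilde w$ satisfies the equation up to a residual $\mathcal E$, then $\dist(w,\tilde w)$ changes at a rate of at most $|\mathcal E|/\Im\tilde w$.

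For $x>|j|$ put
\[
\xi=\sqrt{1-j^2/x^2},\qquad w_0=\frac jx+i\xi,\qquad w_1=\frac{j\,w_0}{2x^2\xi^2},\qquad \tilde w=w_0+w_1 .
\]
Since $w_0'=2i\xi w_1$, the residual is $w_1'-w_1^2$, of modulus at most $2/(x^2\xi^4)$. The function $x\xi^3$ is increasing, and where it is at least $1$ we have $|w_1|\le1/(2x\xi^2)\le\xi/2$. Also
\[
-\frac d{dx}\,\frac1{x\xi^3}=\frac{3-2\xi^2}{x^2\xi^5}\ge\frac1{x^2\xi^5}.
\]
Integrating from infinity gives $\dist(w,\tilde w)\le4/(x\xi^3)$, and hence
\begin{equation}\label{eq:app}
\dist\big(w(x),w_0(x)\big)\le\frac5{x\xi^3}\qquad\text{if }x\xi^3\ge1 .
\end{equation}

Note that $j/s=b_m-1/(2s)$. If $\sin\gamma_m\ge2s^{-1/3}$, then~\eqref{eq:app} applies at $x=s$. There $\xi$ is comparable to $u_m=\sin\gamma_m$, and $|w_0(s)-\lambda_m|\le C/(su_m)$. This gives the stated distance bound.

If $\sin\gamma_m<2s^{-1/3}$, apply~\eqref{eq:app} at $x_1=s+3s^{1/3}$. There $x_1\xi^3\ge1$, the value of $\xi$ is comparable to $s^{-1/3}$, and $j/x_1=b_m+O(s^{-2/3})$. So $w(x_1)$ is within a bounded distance of $b_m+iu_m$. The constant curve $b_m+iu_m$ has residual $O(s^{-2/3})$ on $[s,x_1]$, and imaginary part at least $s^{-1/3}$. The distance is therefore still bounded at $x=s$. This is the claim, since $1\le su_m^3\le8$ in this case.

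Finally, a hyperbolic distance $d\le C$ from $b_m+iu_m$ implies $\Im w_m\ge u_m/C$ and $|w_m-b_m-iu_m|\le Cu_md$. The point $b_m+iu_m$ equals $\lambda_m$ unless $u_m=s^{-1/3}$, and in that case they differ by at most $u_m=1/(su_m^2)$. This proves the remaining assertions. \qed

\end{document}
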